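# A short proof of the Iyama–Ringel theorem on strongly quasi-hereditary endomorphism rings

Claude

*Autonomous unpublished manuscript*

> **Abstract.** Starting from a module $X$ over an artin algebra, Iyama passed repeatedly to the radical over the endomorphism ring and formed the direct sum $X\oplus Y$ of the $\mathrm d(X)$ non-zero modules obtained in this way. Ringel showed that $\Gamma=\operatorname{End}(X\oplus Y)$ is left strongly quasi-hereditary with $\mathrm d(X)$ layers, and hence has global dimension at most $\mathrm d(X)$. The existing proofs construct approximations in the category $\operatorname{add}(X\oplus Y)$. We show that this step can be bypassed. Of the two conditions to be verified, one follows from the choice of the layers, and the other from a one-line computation with the Jacobson radical of $\Gamma$.

This note gives a shorter proof of the main theorem of Ringel's paper [R], and with it of Iyama's finiteness theorem. Only textbook facts on artin algebras are assumed. The modules of section 2, and the use of the fact that each generates the later ones, are due to Iyama [I1, I2]. Section 3 and the statement of the theorem come from [R]. Our contribution is the passage from section 2 to the theorem.

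In [I1, I2, R, T] this passage rests on showing that certain inclusions are approximations. However, the definition of a left strongly quasi-hereditary algebra restricts only the composition factors of the *radical* of a standard module. So it is enough to control the maps in the ideal $\operatorname{rad}\Gamma$, and this can be done by calculating in the $\Gamma$-module $X\oplus Y$. We need no approximations, no rejective chains, no radical of the module category, and no analysis of split maps. The appendix compares the arguments.

**1. Preliminaries.** Throughout, $\Lambda$ is an artin algebra, modules are left modules of finite length unless stated otherwise, and $|X|$ is the length of $X$. Homomorphisms act from the right, so $fg$ means first $f$, then $g$. Thus a $\Lambda$-module $M$ is a right module over $\Gamma=\operatorname{End}(M)$. For a $\Lambda$-submodule $U$ of $M$, we identify $\operatorname{Hom}(M,U)$ with the left ideal $\{f\in\Gamma\mid Mf\subseteq U\}$. For an idempotent $e\in\Gamma$, we have $\operatorname{Hom}(M,Me)=\Gamma e$ and $\operatorname{End}(Me)=e\Gamma e$.

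We use two standard facts about an artin algebra $\Gamma$ with radical $J$ and an idempotent $\varepsilon\in\Gamma$. The projective cover of a simple $\Gamma$-module $S$ is denoted by $P(S)$.

1. The radical of $\varepsilon\Gamma\varepsilon$ is $\varepsilon J\varepsilon$.
2. We have $\varepsilon S\neq0$ if and only if $P(S)$ is isomorphic to a direct summand of $\Gamma\varepsilon$, that is, to $\Gamma e$ for an idempotent $e\in\varepsilon\Gamma\varepsilon$.

For a $\Lambda$-module $X$, put
$$\gamma X=X\cdot\operatorname{rad}\operatorname{End}(X).$$
This is a $\Lambda$-submodule of $X$. Since the radical is an ideal, every endomorphism of $X$ maps $\gamma X$ into itself. Since the radical is nilpotent, $\gamma X\neq X$ whenever $X\ne0$.

**2. The iterated radicals.** Fix a $\Lambda$-module $X\neq0$, and set $M_1=X$ and $M_{t+1}=\gamma M_t$. The lengths decrease strictly until the zero module is reached. Hence the number $n=\mathrm d(X)$ of non-zero terms is at most $|X|$. Put
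$$M=M_1\oplus\dots\oplus M_n,\qquad \Gamma=\operatorname{End}(M),\qquad J=\operatorname{rad}\Gamma .$$
Let $e_i\in\Gamma$ be the projection onto $M_i$, and let $e_{n+1}=0$. When calculating inside $M$, we write $M_{i+1}$ for the summand $Me_{i+1}$, and $\gamma M_i$ for its isomorphic copy inside the summand $M_i$.

**Proposition.** *If $1\le i\le j\le n$, then $M_jJe_i\subseteq\gamma M_i$.*

Proof: By its definition, $M_{t+1}$ is a sum of images of maps $M_t\to M_{t+1}$, so $M_{t+1}\subseteq M_t\Gamma$. Therefore $M_j\subseteq M_i\Gamma$, and (1) gives
$$M_jJe_i\ \subseteq\ M_i\Gamma Je_i\ =\ M_i\,(e_iJe_i)\ =\ \gamma M_i.\qquad\square$$

**3. Strong quasi-heredity and global dimension.** Following [R], an artin algebra is *left strongly quasi-hereditary with $n$ layers* if one can assign to each isomorphism class of simple modules $S$ a number $l(S)\in\{1,\dots,n\}$ and an exact sequence
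$$0\to R(S)\to P(S)\to\Delta(S)\to0$$
such that

- (a) $R(S)$ is a direct sum of modules $P(S'')$ with $l(S'')>l(S)$;
- (b) every composition factor $S'$ of $\operatorname{rad}\Delta(S)$ has $l(S')<l(S)$.

By (a) and downward induction on $l(S)$, each $P(S)$ is filtered by modules $\Delta(S'')$. So these algebras are indeed quasi-hereditary.

**Proposition** (Ringel). *Such an algebra has global dimension at most $n$.*

Proof: We show $\operatorname{pd}S\le l(S)$ by induction on $l(S)$. By (a), $\operatorname{pd}\Delta(S)\le1$ and $R(S)\neq P(S)$, so $\Delta(S)$ has top $S$. By (b) and induction, $\operatorname{pd}\operatorname{rad}\Delta(S)\le l(S)-1$; for $l(S)=1$ this module is zero. The claim now follows from the exact sequence $0\to\operatorname{rad}\Delta(S)\to\Delta(S)\to S\to0$. $\square$

**4. Theorem.** *For every $\Lambda$-module $X$ there exists a $\Lambda$-module $Y$ for which $\Gamma=\operatorname{End}(X\oplus Y)$ is left strongly quasi-hereditary with $\mathrm d(X)$ layers. Consequently*
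$$\operatorname{gl.dim}\Gamma\le\mathrm d(X)\le|X|.$$
*Moreover, $Y$ can be chosen so that each of its indecomposable direct summands embeds into an indecomposable direct summand of $X$.*

Proof: We may assume $X\ne0$. With the notation of section 2, take $Y=M_2\oplus\dots\oplus M_n$, so that $X\oplus Y=M$. For a simple $\Gamma$-module $S$, let
$$l(S)=\max\{\,i\mid e_iS\neq0\,\}.$$
Fix $S$ and put $i=l(S)$. By (2), we may take $P(S)=\Gamma e=\operatorname{Hom}(M,Me)$ with an idempotent $e\in e_i\Gamma e_i=\operatorname{End}(M_i)$. Define
$$U=(\gamma M_i)e\subseteq Me,\qquad R(S)=\operatorname{Hom}(M,U),\qquad\Delta(S)=\Gamma e/R(S).$$

(a) The idempotent $e$ maps $\gamma M_i$ into itself, so $U$ is a direct summand of $\gamma M_i\cong M_{i+1}$. Hence $R(S)$ is isomorphic to a direct summand of $\Gamma e_{i+1}$. By (2), it is a direct sum of modules $P(S'')$ with $e_{i+1}S''\ne0$, and thus with $l(S'')>i$.

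(b) Let $j\ge i$. Since $e=e_ie$, the proposition of section 2 gives
$$M(e_jJe)=(M_jJe_i)e\subseteq U,\qquad\text{that is,}\qquad e_jJe\subseteq R(S).$$
So $e_j$ annihilates $\operatorname{rad}\Delta(S)=(Je+R(S))/R(S)$, and therefore each of its composition factors $S'$. As this holds for all $j\geq i$, we get $l(S')<i$.

This proves the first assertion, and section 3 gives the bound on the global dimension.

For the last assertion, view the $M_i$ as submodules of $X$. An endomorphism of $X$ that preserves $M_i$ also preserves $\gamma M_i$, so by induction it preserves every $M_i$. Apply this to the projections of a decomposition $X=\bigoplus_sX_s$ into indecomposables. We get $M_i=\bigoplus_s(M_i\cap X_s)$, and the Krull–Schmidt theorem completes the proof. $\square$

**Warning.** It matters that $l(S)$ is the *largest* index with $e_iS\ne0$, since a module can be a summand of several $M_i$. Let $\Lambda=k[x]/(x^2)$ for a field $k$, and let $X=\Lambda\oplus k$. Then $\gamma X=\operatorname{soc}\Lambda\oplus k$. If we used $i=1$ and the projection $e$ of $M_1$ onto $k$, we would get $U=Me$ and $R(S)=P(S)$. The correct layer here is $2$.

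The three applications given in [R] follow as they do there.

**(1)** Take $X=\Lambda\oplus Q$, where $Q$ is an injective cogenerator. Then $X\oplus Y$ is a generator-cogenerator, so *the representation dimension of $\Lambda$ is at most $\mathrm d(\Lambda\oplus Q)$*. In particular it is finite, which is Iyama's theorem [I1].

**(2)** Take $X=\Lambda$. Then $\Lambda\cong e_1\Gamma e_1$, so *every artin algebra is a corner of a left strongly quasi-hereditary one*.

**(3)** Let $\Lambda$ be representation-finite and $X$ an additive generator of its module category. Then $\Gamma$ is Morita equivalent to $\operatorname{End}(X)$, so *Auslander algebras are left strongly quasi-hereditary*.

## Appendix

Nothing in this appendix is used above.

**A1. Comparison with Ringel's proof.** Sections 1 to 3 of [R] work with an indecomposable summand $N$ of $M$ and a submodule $\alpha N$, defined through the radical of the module category. They establish in turn:

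- that $\alpha N$ is a proper submodule of $N$;
- that $\alpha N\to N$ is a right approximation by the later terms $M_j$, by composing surjections from finite direct sums and ruling out a split composite;
- that the indices $i$ for which $N$ is a summand of $M_i$ form an interval;
- that the cokernel of $\operatorname{Hom}(M,\alpha N)\to\operatorname{Hom}(M,N)$ is the quotient by the maps factoring through the later terms.

Condition (b) is then derived from this description by a case distinction. None of these steps occurs in section 4, where (b) is checked directly.

The resulting exact sequences are nevertheless the same, and the approximation property can be recovered afterwards. In the notation of section 4, let $N=Me$. For $j>i$ we have $e_jS=0$, hence $e_j\Gamma e=e_jJe\subseteq R(S)$. So every map $M_j\to N$ has image in $U$. Since $U$ is a summand of $M_{i+1}$ up to isomorphism, the inclusion $U\to N$ is the approximation $\alpha N\to N$ of [R].

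**A2. Historical remarks.** The prototype is the endomorphism ring of $\bigoplus_i\Lambda/\operatorname{rad}^i\Lambda$. Auslander [A] showed that it has finite global dimension, and Dlab and Ringel [DR] that it is quasi-hereditary.

Iyama [I1] introduced the modules $M_i$. He showed that they give a right rejective chain of subcategories, and deduced that $\Gamma$ is quasi-hereditary. The proposition of section 2 is a ring-theoretic form of a step in his proof of [I1, 2.2], and we claim no credit for its content. The bound $\mathrm d(X)$ for the global dimension is in [I2]. Ringel [R] named the left strongly quasi-hereditary algebras and explained this bound by the theorem above.

Tsukamoto [T] characterized these algebras by total rejective chains, which gives another derivation of the theorem from Iyama's chain. Conde [C] obtained other complements $Y$ from the Gabriel–Roiter measure. Her proof also goes through approximations, and its layers are determined by that measure rather than by $\mathrm d(X)$.
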